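\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{The sandglass conjecture for products of odd chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sandglass conjecture of Ahlswede and Simonyi (1994) says that, in any
product of finite chains, a largest recovering pair is obtained by taking
everything above and everything below a suitable point. We prove the conjecture,
in every dimension, when each chain has an odd number of elements, and we show
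that the extremal pair is unique. The bound comes from an inequality for
cancellative pairs in arbitrary products of chains. This inequality gives their
exact growth rate $(q+1)^2/4$ in $\{0,\dots,q-1\}^n$ for every $q$. The Boolean
case of the conjecture remains open. There we improve the best known bound from
$2.23949^n$ to $2.2^n$, by a short argument that needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $C_q=\{0,1,\dots,q-1\}$ be the chain with $q\ge2$ elements, and let
$L=C_{q_1}\times\dots\times C_{q_n}$. Write $\vee$ and $\wedge$ for the
coordinatewise maximum and minimum. A pair $(\cX,\cY)$ of nonempty subsets of
$L$ is \emph{recovering} if, for all $x,x'\in\cX$ and $y,y'\in\cY$,
\[
 x\vee y=x'\vee y'\ \Longrightarrow\ x=x',\qquad
 x\wedge y=x'\wedge y'\ \Longrightarrow\ y=y'.
\]
It is \emph{cancellative} if it satisfies the weaker conditions
\[
 x\vee y=x'\vee y\ \Longrightarrow\ x=x',\qquad
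 x\wedge y=x\wedge y'\ \Longrightarrow\ y=y'.
\]
The \emph{sandglass} at $z\in L$ is the pair $\cX=\{x:x\ge z\}$,
$\cY=\{y:y\le z\}$. It is recovering, because $x\vee y=x$ and $x\wedge y=y$.
The \emph{sandglass conjecture} of Ahlswede and Simonyi \cite{AS} states that
some sandglass maximizes $|\cX||\cY|$ among recovering pairs. Equivalently,
every recovering pair should satisfy
\begin{equation}\label{eq:conj}
 |\cX||\cY|\le\prod_{i=1}^n\left\lfloor\frac{(q_i+1)^2}{4}\right\rfloor .
\end{equation}

\subsection*{Previous results}
Ahlswede and Simonyi proved the conjecture for products of two chains. See the
introduction of \cite{Sol} for references to further partial results. As far as
I know, there was no $q$ for which \eqref{eq:conj} was known to hold in $C_q^n$
for all $n$.

Most work has concerned the Boolean lattice $C_2^n$. There \eqref{eq:conj} reads
$|\cX||\cY|\le2^n$, as Simonyi conjectured in 1989. Upper bounds $\mu^n$ were
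obtained with $\mu=2.3264$ by Holzman and K\"orner \cite{HK}, $2.284$ by
Solt\'esz \cite{Sol}, $2.2682$ by Janzer \cite{Jan}, $2.2663$ by Nair and
Yazdanpanah \cite{NY}, and $2.2543$ by Mond, Souza and Versteegen \cite{MSV}.
Fang and Huang \cite{FH} then proved the bound $(9/4)^n$ for Boolean
cancellative pairs (see \cite{Chang} for another proof), matching a construction
of Tolhuizen \cite{Tol}. The best bound so far for Boolean recovering pairs is
$2.23949^n$, proved by Costa \cite{Costa} with computer assistance.

\subsection*{New results}
The main result settles the conjecture for all products of chains of odd
cardinality.

\begin{theorem}\label{thm:odd}
If $q_1,\dots,q_n$ are odd, then the sandglass conjecture holds in
$C_{q_1}\times\dots\times C_{q_n}$. In fact \eqref{eq:conj} holds for every
cancellative pair, and equality holds only for the sandglass at the centre
$z=\bigl(\frac{q_1-1}2,\dots,\frac{q_n-1}2\bigr)$.
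\end{theorem}

The inequality in Theorem~\ref{thm:odd} is a special case of the following
result, which has no parity assumption.

\begin{theorem}\label{thm:canc}
Every cancellative pair in $C_{q_1}\times\dots\times C_{q_n}$ satisfies
\begin{equation}\label{eq:canc}
 |\cX||\cY|\le\prod_{i=1}^n\frac{(q_i+1)^2}{4}.
\end{equation}
For every $q$ and $n$, some cancellative pair in $C_q^n$ attains this bound up
to a factor $16(n+1)^2$.
\end{theorem}

Thus for even $q$ the exponential growth rate of recovering pairs in $C_q^n$
exceeds the conjectured value $q(q+2)/4$ by at most $1/4$, and cancellativity
alone cannot remove this $1/4$. I do not prove \eqref{eq:conj} when some $q_i$
is even. In particular, Simonyi's Boolean conjecture remains open. For that case
a separate argument gives a new bound.

\begin{theorem}\label{thm:bool}
Every recovering pair in $C_2^n$ satisfies $|\cX||\cY|\le2.2^n$.
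\end{theorem}

\subsection*{Method}
To prove \eqref{eq:canc} we couple uniform random elements $X\in\cX$ and
$Y\in\cY$ by an optimal transport with a quadratic cost. We let $M$ be a random
rounding of $\frac12(X-Y)_+$, where $(\cdot)_+$ is the coordinatewise positive
part. Optimality makes $X$ and $Y$ independent given $M$. For odd chains, the
other half $M'=(X-Y)_+-M$ has the same conditional law as $M$, and
cancellativity says that $M,M',Y$ determine $X$. These facts give
$H(X)+H(Y)\le2H(M)$, which is exactly the conjectured bound.

The idea of choosing a coupling together with a variable that makes $X$ and $Y$
conditionally independent is due to Fang and Huang \cite{FH}. When all $q_i=2$,
our proof of \eqref{eq:canc} reduces to theirs. Rounded midpoints and transport
are familiar from the discrete Pr\'ekopa--Leindler inequalities of Klartag and
Lehec \cite{KL} and of Gozlan, Roberto, Samson and Tetali \cite{GRST}. All proofs
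below are self-contained.

Logarithms are natural, and $H$ denotes Shannon entropy. We often use Gibbs'
inequality: if $U$ takes values in a finite set and $f\ge0$ is positive on the
support of $U$, then
\begin{equation}\label{eq:gibbs}
 H(U)+\E\log f(U)\le\log\sum_u f(u),
\end{equation}
with equality if and only if the law of $U$ is proportional to $f$.

\section{The upper bound for cancellative pairs}\label{sec:upper}

\subsection{Random halving}
Let $K=\prod_{i=1}^n\{0,1,\dots,\lfloor q_i/2\rfloor\}$. For $m\in K$ put
\[
 w(m)=\prod_{i=1}^n w_i(m_i),\qquad
 w_i(j)=\begin{cases}1/2&\text{if }j=q_i/2,\\ 1&\text{otherwise.}\end{cases}
\]
Thus $w\equiv1$ when all $q_i$ are odd. In every case
\begin{equation}\label{eq:mass}
 \sum_{m\in K}w(m)=\prod_{i=1}^n\frac{q_i+1}{2}.
\end{equation}
For $d\in L$ let
\[
 R(d)=\prod_{i=1}^n\bigl\{\lfloor d_i/2\rfloor,\lceil d_i/2\rceil\bigr\}
 \subseteq K,
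\]
and let $\rho_d$ be the probability distribution on $R(d)$ proportional to
$1/w$. Under $\rho_d$ the coordinates of $d/2$ are rounded independently. A
half-integer is rounded up with probability $1/2$, except that for even $q_i$
the value $(q_i-1)/2$ is rounded up with probability $2/3$.

Let $D$ be a random element of $L$. We call $M$ a \emph{halving} of $D$ if the
law of $M$ given $D=d$ is $\rho_d$.

\begin{lemma}\label{lem:halving}
If $M$ is a halving of $D$, then $H(D\mid M)\le H(M)+\E\log w(M)$.
\end{lemma}

\begin{proof}
First let $n=1$ and $q=q_1$. Put $Q_m=\Prob(M=m)$ and
$N(d)=\sum_{m\in R(d)}1/w(m)$. By the equality case of \eqref{eq:gibbs},
\[
 H(M\mid D)-\E\log w(M)=\E\log N(D).
\]
Since $H(D\mid M)=H(D)+H(M\mid D)-H(M)$, it follows that
\begin{align*}
 H(D\mid M)-H(M)-\E\log w(M)
 &=H(D)+\E\log N(D)+2\,\E\log Q_M\\
 &=H(D)+\E\log f(D),
\end{align*}
where $f(d)=N(d)\prod_{m\in R(d)}Q_m^{2\rho_d(m)}$. Explicitly,
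\[
 f(2m)=Q_m^2,\qquad f(2m+1)=2Q_mQ_{m+1},
\]
with one exception. If $q=2c$ is even, then by the AM--GM inequality
\[
 f(2c-1)=3\,Q_{c-1}^{2/3}Q_c^{4/3}\le2Q_{c-1}Q_c+Q_c^2 .
\]
In that case $2c\notin C_q$, so the term $Q_c^2$ does not occur elsewhere. Hence
for both parities $\sum_{d\in C_q}f(d)\le(\sum_mQ_m)^2=1$. Now \eqref{eq:gibbs}
proves the case $n=1$.

For general $n$, the coordinates are rounded independently. So $M_i$ is still a
halving of $D_i$ after conditioning on $M_1,\dots,M_{i-1}$. By subadditivity,
the case $n=1$ and the chain rule,
\begin{align*}
 H(D\mid M)&\le\sum_iH(D_i\mid M_1,\dots,M_i)\\
 &\le\sum_i\bigl[H(M_i\mid M_1,\dots,M_{i-1})+\E\log w_i(M_i)\bigr]
 =H(M)+\E\log w(M).\qedhere
\end{align*}
\end{proof}

\subsection{The coupling}
Let $\cX,\cY\subseteq L$ be nonempty. Let $\cP$ be the set of laws of triples
$(X,Y,M)\in\cX\times\cY\times K$ in which $X$ is uniform on $\cX$ and $Y$ is
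uniform on $\cY$. This is a nonempty compact convex set. Let
$\cP^*\subseteq\cP$ consist of the laws that maximize the linear functional
\[
 \Gamma=\E\langle M,\,X-Y-M\rangle .
\]
Then $\cP^*$ is also nonempty, compact and convex. Choose $(X,Y,M)$ whose law
maximizes
\[
 \Phi=H(X,Y,M)-\E\log w(M)
\]
over $\cP^*$, and put $D=(X-Y)_+\in L$.

\begin{lemma}\label{lem:coupling}
This triple has the following properties.
\begin{enumerate}
\item[(a)] $X$ and $Y$ are independent given $M$.
\item[(b)] The law of $M$ given $(X,Y)$ is $\rho_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace the law $P(x,y,m)$ by $P(m)P(x\mid m)P(y\mid m)$. This preserves the
laws of $(X,M)$ and $(Y,M)$, which determine $\Gamma$. So the new law lies in
$\cP^*$. The value of $\Phi$ increases by the conditional mutual information
$I(X;Y\mid M)$, which must therefore be zero.

(b) We stay in $\cP$ if we keep the law of $(X,Y)$ and change the conditional
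law of $M$ arbitrarily. For an integer $\delta$, the nonnegative integers $j$
that maximize $j(\delta-j)$ are exactly $\lfloor\delta_+/2\rfloor$ and
$\lceil\delta_+/2\rceil$. So the set of maximizers of $\langle m,x-y-m\rangle$
over $m\in K$ is $R((x-y)_+)$.

Maximality of $\Gamma$ therefore forces $M\in R(D)$, and every conditional law
supported on $R(D)$ gives a member of $\cP^*$. By \eqref{eq:gibbs}, the only
such conditional law that maximizes $H(M\mid X,Y)-\E\log w(M)$, and hence
$\Phi$, is $\rho_D$.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{eq:canc}}{the inequality}}
Let $(\cX,\cY)$ be cancellative, and take the triple above. Note that
\[
 D=(X\vee Y)-Y=X-(X\wedge Y).
\]
Condition on $Y=y$. Then $D$ is an injective function of $X$ by cancellativity,
and $M$ is a halving of $D$ by Lemma~\ref{lem:coupling}(b). So
Lemmas~\ref{lem:coupling}(a) and~\ref{lem:halving} give
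\begin{equation}\label{eq:X}
 H(X\mid M)=H(X\mid M,Y)=H(D\mid M,Y)\le H(M\mid Y)+\E\log w(M).
\end{equation}
Conditioning on $X$ instead gives
\begin{equation}\label{eq:Y}
 H(Y\mid M)=H(Y\mid M,X)=H(D\mid M,X)\le H(M\mid X)+\E\log w(M).
\end{equation}
We have $H(X)=H(M)+H(X\mid M)-H(M\mid X)$, and likewise for $Y$. Adding these
two identities and using \eqref{eq:X}, \eqref{eq:Y} and \eqref{eq:gibbs}, we get
\begin{equation}\label{eq:sum}
 \log|\cX||\cY|=H(X)+H(Y)\le2\bigl[H(M)+\E\log w(M)\bigr]
 \le2\log\sum_{m\in K}w(m).
\end{equation}
By \eqref{eq:mass}, this is \eqref{eq:canc}.\qed

\section{Odd chains: proof of Theorem~\ref{thm:odd}}

Let $q_i=2z_i+1$ for all $i$. Then the right sides of \eqref{eq:conj} and
\eqref{eq:canc} both equal $\prod_i(z_i+1)^2$, and the sandglass at $z$ attains
this value. This proves the conjecture for these lattices. It remains to prove
uniqueness.

Let $(\cX,\cY)$ be a cancellative pair attaining equality, and take the triple
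$(X,Y,M)$ of Section~\ref{sec:upper}. Here $w\equiv1$ and
$K=\{m:0\le m\le z\}$. Put $M'=D-M$. All roundings are fair, so $M'$ has the
same law as $M$ given $(X,Y)$. The inequality in \eqref{eq:X} therefore reads
\[
 H(M'\mid M,Y)\le H(M'\mid Y).
\]
Equality holds in \eqref{eq:X}, \eqref{eq:Y} and \eqref{eq:sum}. Hence $M$ is
uniform on $K$, and
\begin{equation}\label{eq:iid}
 \text{$M$ and $M'$ are i.i.d.\ given $Y$, and also i.i.d.\ given $X$.}
\end{equation}
Call a triple $(x,y,m)$ \emph{possible} if it has positive probability.

\medskip
\emph{Step 1: all coordinates of $D$ are even.}
Suppose that $D_i$ takes an odd value, and let $2a-1$ be the largest one, so
$a\ge1$. By Lemma~\ref{lem:coupling}(b) there is a possible triple $(x,y,m)$
with $x_i-y_i=2a-1$ and $m_i=a$.

By \eqref{eq:iid}, the event $M=M'=m$ has positive probability given $Y=y$. So
there is a possible triple $(x',y,m)$ with $x'_i-y_i=2a$. In the same way there
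is a possible triple $(x,y',m)$ with $x_i-y'_i=2a$. By
Lemma~\ref{lem:coupling}(a), the triple $(x',y',m)$ is possible too. But
\[
 x'_i-y'_i=2a+2a-(2a-1)=2a+1,
\]
contradicting the choice of $a$.

Thus $M=M'$. By \eqref{eq:iid}, $M$ is a function of $Y$ and also a function of
$X$. Then \eqref{eq:X} and \eqref{eq:Y} show that $X$ and $Y$ are functions of
$M$. So $X=x(M)$ and $Y=y(M)$ for bijections $x(\cdot)\colon K\to\cX$ and
$y(\cdot)\colon K\to\cY$ satisfying
\begin{equation}\label{eq:twice}
 \bigl(x(m)-y(m)\bigr)_+=2m\qquad(m\in K).
\end{equation}

\emph{Step 2: monotonicity.}
Let $m\ne m'$ in $K$. Exchanging the values $x(m)$ and $x(m')$ gives a different
law in $\cP$ with the same entropy. It changes $\Gamma$ by
$-\langle m-m',x(m)-x(m')\rangle/|K|$. If this change were nonnegative, the new
law would lie in $\cP^*$. The average of the two laws would then lie in $\cP^*$
and have strictly larger entropy, which is impossible. The same argument applies
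to $y(\cdot)$. Hence
\[
 \langle m-m',x(m)-x(m')\rangle>0,\qquad \langle m-m',y(m)-y(m')\rangle<0 .
\]
In particular, when the other coordinates of $m$ are fixed, $x_i(m)$ is strictly
increasing in $m_i$ and $y_i(m)$ is strictly decreasing in $m_i$. Since
$x_i\le2z_i$ and $y_i\ge0$ at $m_i=z_i$, we obtain
\begin{equation}\label{eq:mono}
 x_i(m)\le z_i+m_i,\qquad y_i(m)\ge z_i-m_i .
\end{equation}
By \eqref{eq:twice}, both are equalities whenever $m_i\ge1$.

\medskip
\emph{Step 3: the coordinates with $m_i=0$.}
For $j=0,1$, let $m^j\in K$ be obtained from $z$ by changing its $i$th
coordinate to $j$. By Step 2, the distinct points $y(m^0),y(m^1)$ vanish outside
coordinate $i$, and their $i$th coordinates are at least $z_i-1$. They would
have the same meet with any $x\in\cX$ with $x_i<z_i$. So cancellativity gives
$x_i\ge z_i$ for all $x\in\cX$.

Dually, $x(m^0)$ and $x(m^1)$ are maximal outside coordinate $i$, and their
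$i$th coordinates are at most $z_i+1$. This forces $y_i\le z_i$ for all
$y\in\cY$.

So equality holds in \eqref{eq:mono} for $m_i=0$ as well. Thus $x(m)=z+m$ and
$y(m)=z-m$ for all $m\in K$, and $(\cX,\cY)$ is the sandglass at $z$.\qed

\section{Sharpness in Theorem~\ref{thm:canc}}

For odd $q$ the central sandglass attains \eqref{eq:canc}. For $q=2c$ we lift
Tolhuizen's construction \cite{Tol}, which we first recall.

Fix $0\le k\le n$. A random $k\times k$ matrix over $\mathbb F_2$ is invertible
with probability $\prod_{j=1}^k(1-2^{-j})>1/4$. So some $k\times n$ matrix over
$\mathbb F_2$ has at least $\frac14\binom nk$ linearly independent $k$-sets of
columns. Among these sets, choose a family $\cF$ with a common column sum and
\[
 |\cF|\ge\tfrac14\,2^{-k}\tbinom nk .
\]
If $F\ne F'$ lie in $\cF$, then the columns in $F\mathbin\triangle F'$ sum to
zero. So $F\mathbin\triangle F'$ is not contained in any member of $\cF$. Define
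\begin{align*}
 \cX&=\bigl\{x\in\{c-1,\dots,2c-1\}^n:\{i:x_i=c-1\}\in\cF\bigr\},\\
 \cY&=\bigl\{y\in\{0,\dots,c\}^n:\{i:y_i=c\}\in\cF\bigr\}.
\end{align*}

Suppose that $x\vee y=x'\vee y$, where $x,x',y$ correspond to
$F,F',F''\in\cF$. If $x_i\ne x_i'$, then $y_i=c$ and $\{x_i,x_i'\}=\{c-1,c\}$.
So $\{i:x_i\ne x'_i\}=F\mathbin\triangle F'\subseteq F''$, which forces $x=x'$.
The second condition follows by the reflection $t\mapsto2c-1-t$. Thus the pair
is cancellative, and
\[
 |\cX|=|\cY|\ge\tfrac14\tbinom nk2^{-k}c^{\,n-k}.
\]
By the binomial theorem, some $k$ makes the right side at least
$(c+\frac12)^n/(4(n+1))$. This completes the proof of
Theorem~\ref{thm:canc}.\qed

\section{The Boolean lattice: proof of Theorem~\ref{thm:bool}}

Identify $C_2^n$ with the subsets of $[n]$. Let $\cA$ consist of the complements
of the members of $\cX$, and let $\cB=\cY$. The recovering property says that,
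for $A\in\cA$ and $B\in\cB$, the set $A\setminus B$ determines $A$ and the set
$B\setminus A$ determines $B$. Put $T=\log|\cA||\cB|$.

Like Solt\'esz \cite{Sol}, we study pairs with the same union and the
differences between their members. The key point is that if $A\cup B=A'\cup B'$,
then $B'\setminus A$ determines $B'$ and is a subset of $B$. It is therefore
cheap to describe once $B$ is known.

\subsection{Three entropy inequalities}
Let $A\in\cA$ and $B\in\cB$ be independent and uniform, and let $S=A\cup B$. Let
$(A',B')$ be a conditionally independent copy of $(A,B)$ given $S$. Put
\[
 \Psi=H(A,B\mid S)=T-H(S),\qquad V=B'\setminus A\subseteq B\setminus A .
\]
The pair $(S,B)$ determines $A\setminus B$, and hence $A$. So
$H(B'\mid A,B)=H(B'\mid S)=\Psi$. The set $V$ is a function of $(A,B')$. It
determines $B'$, and therefore also $A\cap B'=B'\setminus V$. In particular
\begin{equation}\label{eq:V}
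 H(V\mid A,B)=\Psi .
\end{equation}

For each coordinate $i$ define the following numbers. We suppress the index $i$
from the notation.
\begin{gather*}
 a=\Prob(i\in A),\qquad b=\Prob(i\in B),\qquad u=\Prob(i\in A\cap B')-ab,\\
 \xi=\tfrac12-a,\qquad \eta=\tfrac12-b,\qquad v=u+\xi\eta,\\
 s=(1-a)(1-b)-\tfrac12=\xi\eta+\tfrac12(\xi+\eta)-\tfrac14 .
\end{gather*}
The pairs $(A,B)$ and $(A',B')$ are exchangeable, so
$\Prob(i\in A\cap B')=\Prob(i\in A'\cap B)$. Hence $u$ and $v$ are unchanged
when the roles of $\cA$ and $\cB$ are swapped. Also
$\Prob(i\in V)=b(1-a)-u$.

\begin{lemma}\label{lem:three}
We have
\begin{align}
 T-\Psi&\le\sum_i\bigl[\log2-2s^2\bigr],\label{eq:b1}\\
 2\Psi&\le\sum_i\bigl[3v-3.404\,\xi\eta+0.101\bigr],\label{eq:b2}\\
 T+2\Psi&\le\sum_i\bigl[\tfrac32\log2-(1-\log2)(\xi^2+\eta^2)-8v^2\bigr].
 \label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
Let $h(t)=-t\log t-(1-t)\log(1-t)$. For $0\le t\le1$,
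\begin{equation}\label{eq:h}
 h(t)\le\log2-2\bigl(t-\tfrac12\bigr)^2,\qquad h(t)\le\tfrac32t+0.202 .
\end{equation}
The first bound holds because $h''\le-4$. The second follows from
\eqref{eq:gibbs} and $\log(1+e^{-3/2})=0.2014\ldots$

Subadditivity gives $H(S)\le\sum_ih(\frac12+s)$, which proves \eqref{eq:b1}.

Next put $p=b(1-a)=\Prob(i\in B\setminus A)$. Since $V\subseteq B\setminus A$
and $\Prob(i\in V)=p-u$, equations \eqref{eq:V} and \eqref{eq:h} give
\[
 \Psi\le\sum_ip\,h(u/p)\le\sum_i\bigl[\tfrac32u+0.202\,b(1-a)\bigr].
\]
Here and below, an entropy term with coefficient zero is read as zero. Add the
same inequality with $\cA$ and $\cB$ swapped. Since $u=v-\xi\eta$ and
$a(1-b)+b(1-a)=\frac12-2\xi\eta$, the result is \eqref{eq:b2}.

For \eqref{eq:b3}, the independence of $A$ and $B$ and \eqref{eq:V} give
\begin{equation}\label{eq:key}
 H(A)+\Psi=H(A,V\mid B)\le H(V\mid B)+H(A\mid V).
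\end{equation}
Let $\alpha=\Prob(i\in A\mid i\in B')$ and $\beta=\Prob(i\in A\mid i\notin B')$,
chosen arbitrarily in $[0,1]$ if undefined. Then
\[
 b\alpha=ab+u,\qquad(1-b)\beta=a(1-b)-u .
\]
Since $V\subseteq B$ and $\Prob(i\in V)=b(1-\alpha)$, we have
\[
 H(V\mid B)\le\sum_ib\,h(\alpha).
\]

To bound $H(A\mid V)$, let $B''\in\cB$ be uniform and independent of everything
else. The set $A\setminus B''$ determines $A$, so
\[
 H(A\mid V)=H(A\setminus B''\mid V,B'').
\]
The pair $(V,B'')$ determines $B'\cup B''$ and the part of $A\setminus B''$
inside $B'\cup B''$. The event $i\notin B'\cup B''$ has probability $(1-b)^2$.
Given this event, $i\in A\setminus B''$ with probability $\beta$. By
subadditivity,
\[
 H(A\mid V)\le\sum_i(1-b)^2h(\beta).
\]

Now $b+(1-b)^2=\frac34+\eta^2$, and
\[
 b\bigl(\alpha-\tfrac12\bigr)=v-\tfrac12\xi,\qquad
 (1-b)\bigl(\beta-\tfrac12\bigr)=-v-\tfrac12\xi .
\]
Using \eqref{eq:h} and $b\ge b^2$, we get
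\[
 b\,h(\alpha)+(1-b)^2h(\beta)
 \le\bigl(\tfrac34+\eta^2\bigr)\log2
   -2\bigl(v-\tfrac12\xi\bigr)^2-2\bigl(v+\tfrac12\xi\bigr)^2 .
\]
So \eqref{eq:key} yields
\[
 H(A)+\Psi\le\sum_i\bigl[(\tfrac34+\eta^2)\log2-\xi^2-4v^2\bigr].
\]
Adding the same inequality with $\cA$ and $\cB$ swapped gives \eqref{eq:b3}.
\end{proof}

\subsection{Combining the inequalities}
Add \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3} with weights $2.6$, $0.3$ and
$1$. The terms in $\Psi$ cancel. We obtain $3.6\,T\le\sum_iG$, where
\[
 G=4.1\log2+0.0303-(1-\log2)(\xi^2+\eta^2)-1.0212\,\xi\eta
   +(0.9v-8v^2)-5.2s^2 .
\]
Completing squares gives
\[
 0.9v-8v^2\le\frac{0.81}{32}<0.0254
\]
and
\[
 -5.2s^2\le0.42s+\frac{0.42^2}{20.8}
 <0.42\,\xi\eta+0.21(\xi+\eta)-0.0965 .
\]
Also $1-\log2>0.3006$ and $4.1\log2<2.8420$. Since
$2.8420+0.0303+0.0254-0.0965=2.8012$ and $1.0212-0.42=2\cdot0.3006$, we get
\[
 G<2.8012+0.21(\xi+\eta)-0.3006(\xi+\eta)^2
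 \le2.8012+\frac{0.21^2}{1.2024}<2.8379 .
\]
Finally, $3.6\log2.2=2.8384\ldots$ Hence $T\le n\log2.2$.\qed

\end{document}
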